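\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title{\Large\bfseries The Value in a Distributional Economy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Core allocations of large finite economies are nearly Walrasian under very weak assumptions. The corresponding limit theorems for the Shapley value have relied on finitely many types, smoothness, or side payments.

We show that none of these is needed, and neither is convexity. If finite exchange economies with continuous, strictly monotone utility functions converge in distribution, every limit of their value allocations is Walrasian. The possible limits are exactly the Walrasian distributions at which no trader gains from a fair lottery. When marginal utilities have bounded ratios, we also prove the counterpart of Anderson's inequality for the value, with the optimal rate $n^{-1/2}$.

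The limit theorem rests on a sharp inequality that holds in every superadditive game: the value pays any $m$ players, per capita, at least what a random group of about $\sqrt m$ of them can obtain alone.
\end{abstract}

\section{Introduction}

Cooperative game theory offers two main explanations of price-taking in large markets, the core and the Shapley value. The first is understood in great generality. Limits of core allocations are Walrasian whenever the distributions of characteristics and the mean endowments converge \citep{hil74}, and \citet{and78} bounds the deviation from competitive behavior in every finite economy. Neither smoothness nor convexity plays a role. Recently, \citet{gp26} have shown that core-equivalence can be stated and proved in terms of distributions alone. They also give a distributional reading of the ideal coalitions of value theory, but do not study the value itself.

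Much less is known about the value. \citet{sha64} proved convergence for replicas of a differentiable market with side payments. \citet{cha75} removed differentiability and side payments, for replicas with concave utility functions and equal treatment. \citet{mas77} allowed general sequences of economies, with smooth concave utility functions taken from a compact set. With a continuum of traders, value-equivalence holds under differentiability assumptions \citep{as74,aum75}. Without them, value allocations are still Walrasian \citep{har77}, but the asymptotic value used to define them may not exist. \citet{har02} surveys this literature.

There is a reason for the difference. The core imposes a condition on each coalition that involves only its members. The value of a trader depends on everybody, and a few eccentric traders can affect most marginal contributions. Without side payments, it also depends on endogenous utility weights, for which no bounds are given in advance. Identical traders can be treated differently \citep{sy84}, and a trader who owns nothing can receive something \citep{sha80}.

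We show that the value nevertheless satisfies, for each coalition, an inequality that involves only its members. In every superadditive game, a coalition of $m$ players receives per capita at least the expected per capita worth of a random group of about $\sqrt m$ of its members. This is Theorem \ref{ineq}. The inequality is sharp, has no error term, and holds whatever the other players are able to do. It can therefore be applied without knowing anything about the weights. It implies that limits of values cannot be blocked by finite coalitions; see Theorem \ref{fcore}.

The closest earlier result is due to \citet{wz87}. They show that the value of a large game with side payments is in an approximate core, if marginal contributions are bounded and players have many close substitutes. A companion report, \citet{wz87b}, concerns games without side payments. The idea of testing the value against small groups is theirs. They implement it by showing that the value of a small syndicate is nearly the sum of the values of its members. Theorem \ref{ineq} replaces this approximation by an exact inequality that needs neither bounds nor substitutes.

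Our main results concern exchange economies. Theorem \ref{conv} shows that value allocations become Walrasian along every sequence of economies that converges in distribution. Its hypotheses are those of the classical limit theorem for the core, with utility functions in place of preferences. Theorem \ref{equiv} identifies the set of all limits. It consists of the Walrasian distributions that remain equilibria when traders may buy fair lotteries. With concave utility functions, the value, the core, and Walrasian equilibrium thus coincide in a distributional economy, with no differentiability assumption. Finally, Theorem \ref{rate} gives an explicit bound of order $n^{-1/2}$ on Anderson's measures of non-competitiveness, for economies in which marginal utilities have bounded ratios. This order cannot be improved.
\medskip

\noindent Section \ref{games} deals with general games, and Section \ref{environ} introduces exchange economies. Section \ref{valeq} contains the limit theorem and its converse, and Section \ref{speed} the rate of convergence. The proofs are collected in Section \ref{proofs}.

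\section{Random Groups and the Value}\label{games}

A \emph{game with side payments} on a finite set $N$ is a real function $v$ on the subsets of $N$ with $v(\emptyset)=0$. It is \emph{superadditive} if $v(S\cup S')\geq v(S)+v(S')$ for disjoint $S$ and $S'$. The \emph{Shapley value} $\phi_i(v)$ is the expected marginal contribution of $i$ to the set of $i$'s predecessors in a uniformly random order. Let $S_t$ contain each player independently with probability $t$. Generating the order by independent uniform arrival times gives the formula of \citet{owe72},
\begin{equation}\label{owen}
\phi_i(v)=\int_0^1\Ex\big[v(S_t\cup i)-v(S_t\setminus i)\big]\dd t.
\end{equation}
The values add up to $v(N)$. In a superadditive game, every marginal contribution of $i$ is at least $v(\{i\})$.

We now define a random group size $J_m\in\{1,\dots,m\}$ whose law depends on $m$ alone. For $t\in[0,1]$, let
\[b_t(k)=\binom{m-1}{k}t^k(1-t)^{m-1-k},\qquad k=0,\dots,m-1.\]
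Let $b_t^1\geq\dots\geq b_t^m$ be these numbers in decreasing order, put $b_t^{m+1}=0$, and set
\[\Pb(J_m=j)=j\int_0^1\big(b_t^j-b_t^{j+1}\big)\dd t.\]
These probabilities add up to one, because $\sum_j j(b_t^j-b_t^{j+1})=\sum_jb_t^j=1$. Geometrically, $J_m$ is the width of a binomial histogram at the height of a random point beneath it.

\begin{theorem}\label{ineq}
Let $v$ be a superadditive game on $N$ and let $T\subseteq N$ have $m\geq1$ members. Let $\bar v_j$ be the average of $v(R)$ over the sets $R\subseteq T$ with $j$ members. Then
\[\frac1m\sum_{i\in T}\phi_i(v)\geq\Ex\left[\frac{\bar v_{J_m}}{J_m}\right].\]
\end{theorem}

The groups that matter have size of order $\sqrt m$.

\begin{proposition}\label{size}
For all positive integers $k$ and $m$, one has $\Pb(J_m\leq k)\leq 20k^2/m$ and $\Ex J_m\leq2\sqrt m+1$.
\end{proposition}

The law of $J_m$ describes exactly how much outsiders can take away from a symmetric coalition with increasing returns.

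\begin{proposition}\label{sharp}
Let $T$ have $m$ members, let $g_0=0,g_1,\dots,g_m$ be a convex sequence, and let $\epsilon>0$. There is a superadditive game $v$ on a finite set containing $T$ such that $v(R)=g_{|R|}$ for all $R\subseteq T$ and
\[\frac1m\sum_{i\in T}\phi_i(v)\leq\Ex\left[\frac{g_{J_m}}{J_m}\right]+\epsilon.\]
\end{proposition}

For example, if $g_j=\max\{j-m^{2/3},0\}$ and $m$ is large, then $T$ can obtain almost one unit per capita, while its value per capita can be almost zero.

A \emph{game without side payments} assigns to each nonempty $S\subseteq N$ a nonempty convex set $V(S)\subseteq\R^S$. It is \emph{superadditive} if $V(S)\times V(S')\subseteq V(S\cup S')$ for disjoint $S$ and $S'$. Following \citet{sha69}, we call $a\in V(N)$ a \emph{value with weights} $\lambda\in\R^N_+\setminus\{0\}$ if
\[v_\lambda(S)=\sup\Big\{\sum_{i\in S}\lambda_iy_i\;\Big|\; y\in V(S)\Big\}\]
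is finite for all $S$ and $\lambda_ia_i=\phi_i(v_\lambda)$ for all $i$. Convexity is no restriction for our purposes: taking convex hulls leaves $v_\lambda$ unchanged and can only add values.

Given a coalition $T$ with $m$ members and $i\in T$, let $R_i$ be the random group obtained by drawing the size $J_m$ and then, uniformly, a subset of $T$ of that size containing $i$.

\begin{proposition}\label{ntu}
Let $a$ be a value with weights $\lambda$ of a superadditive game $V$. For each nonempty $R\subseteq T$, let $y^R\in V(R)$. Then
\[\sum_{i\in T}\lambda_ia_i\geq\sum_{i\in T}\lambda_i\Ex\big[y_i^{R_i}\big].\]
\end{proposition}

So a coalition that contains a player of positive weight cannot make all its members better off by means of such random groups. The sizes of the weights have dropped out of this conclusion.

We next pass to distributions. Let $\Theta$ be a separable metric space of types. A \emph{technology} assigns to each finite family $(\theta_i)_{i\in S}$ of types a nonempty convex set $V((\theta_i)_{i\in S})\subseteq\R^S$, in a way that is superadditive and does not depend on the labels of the players. Every finite population with types in $\Theta$ then defines a superadditive game. The technology is \emph{lower semicontinuous} if for every $y\in V((\theta_i)_{i\in S})$ and $\epsilon>0$, each family $(\theta'_i)_{i\in S}$ close enough to $(\theta_i)_{i\in S}$ can attain some $y'$ with $y'_i>y_i-\epsilon$ for all $i$.

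Let $\sigma$ be a Borel probability measure on $\Theta\times\R$, a distribution of types and payoffs. A finite list $(\theta_1,a_1),\dots,(\theta_k,a_k)$ of points of $\supp\sigma$, with repetitions allowed, \emph{blocks} $\sigma$ if some $y\in V(\theta_1,\dots,\theta_k)$ satisfies $y_h>a_h$ for all $h$. This is a distributional form of the blocking by finite coalitions in \citet{kw86}. Convergence of probability measures always means weak convergence.

\begin{theorem}\label{fcore}
Fix a lower semicontinuous technology and a sequence of finite populations whose sizes tend to infinity. Choose a value for each population, and suppose that the empirical distributions of types and payoffs converge to $\sigma$. Let $\Theta_+\subseteq\Theta$ be an open set such that all players with types in $\Theta_+$ have positive weight. Then no list that includes a type in $\Theta_+$ blocks $\sigma$. In particular, if all weights are positive, no list blocks $\sigma$.
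\end{theorem}

The weights may tend to zero at arbitrary rates, and they may differ between players of the same type. No commodity space is involved. In a matching market with a lower semicontinuous technology and positive weights, for instance, the theorem says that the limit has no blocking individual and no blocking pair, which is the kind of stability studied by \citet{gk21}.

\section{Economic Environment}\label{environ}

There are $l$ commodities. Endowments lie in $E=\R^l_+$ and consumption bundles in $X=\R^l_+$. We write $x>y$ if $x\geq y$ and $x\neq y$, we write $x\gg y$ if the inequality is strict in every coordinate, and we let $\one=(1,\dots,1)$. Let $\U$ be the set of continuous functions $u:X\to\R$ such that $x>y$ implies $u(x)>u(y)$, with the topology of uniform convergence on compact sets. As the set of pairs with $x>y$ is $\sigma$-compact, $\U$ is a $G_\delta$-subset of $C(X)$ and hence Polish. The map $(u,x)\mapsto u(x)$ is continuous.

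A \emph{finite economy} is a finite family $(u_i,e_i)_{i\in N}$ in $\U\times E$. An \emph{allocation for} $S\subseteq N$ is a family $(x_i)_{i\in S}$ in $X$ with $\sum_Sx_i=\sum_Se_i$. Let $V(S)$ be the convex hull of the utility vectors $(u_i(x_i))_{i\in S}$ of these allocations. A \emph{value allocation} is an allocation for $N$ whose utility vector is a value of $V$. Explicitly, there is $\lambda\in\R^N_+\setminus\{0\}$ such that $\lambda_iu_i(x_i)=\phi_i(v_\lambda)$ for all $i$, where
\[v_\lambda(S)=\max\Big\{\sum_{i\in S}\lambda_iu_i(y_i)\;\Big|\;(y_i)\text{ is an allocation for }S\Big\}.\]
A \emph{random value allocation} is a finitely supported probability measure on allocations for $N$ whose vector of expected utilities is a value of $V$.

Superadditive games with compact convex sets $V(S)$ have a value \citep{sha69}. So random value allocations always exist, and value allocations exist if the utility functions are concave. Without concavity they need not; see \citet{yan83}.

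We use the terminology of \citet{gp26}, with utility functions in place of preferences. A \emph{distributional economy} is a Borel probability measure $\mu$ on $\U\times E$ for which $\int e\dd\mu$ is finite. We always assume $\int e\dd\mu\gg0$. A \emph{reallocation} for $\mu$ is a Borel probability measure $\tau$ on $\U\times E\times X$ with $\U\times E$-marginal $\mu$ and $\int x\dd\tau=\int e\dd\mu$. It is \emph{Walrasian} if there is $p\in\R^l$ such that, for $\tau$-almost all $(u,e,x)$,
\[p\cdot x\leq p\cdot e,\qquad\text{and}\qquad u(y)>u(x)\text{ implies }p\cdot y>p\cdot e.\]
A \emph{lottery} is a finitely supported probability measure $\xi$ on $X$. We write $\bar\xi$ for its mean and $u(\xi)$ for its expected utility. A Walrasian reallocation is \emph{lottery-proof} if $p$ can be chosen so that, in addition, for $\tau$-almost all $(u,e,x)$ and all lotteries $\xi$,
\[u(\xi)>u(x)\text{ implies }p\cdot\bar\xi>p\cdot e.\]
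If almost all utility functions are concave, every Walrasian reallocation is lottery-proof by Jensen's inequality.

A sequence of finite economies \emph{converges} to $\mu$ if the number of traders tends to infinity, the empirical distributions of $(u_i,e_i)$ converge to $\mu$, and the mean endowments converge to $\int e\dd\mu$. These are the purely competitive sequences of \citet{hil74}. They include replica sequences and, almost surely, growing independent samples from $\mu$. A vanishing fraction of the traders may have arbitrary utility functions in $\U$.

\section{Value-Equivalence}\label{valeq}

\begin{theorem}\label{conv}
Let a sequence of finite economies converge to $\mu$, and choose a value allocation in each. Then the empirical distributions of $(u_i,e_i,x_i)$ form a tight sequence, and each of its limit points is a lottery-proof Walrasian reallocation for $\mu$.
\end{theorem}

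Part of the conclusion is that the limit is a reallocation. A vanishing fraction of the traders can therefore not obtain a nonvanishing share of the resources.

Call $\tau$ a \emph{value reallocation} for $\mu$ if it is the limit of the empirical distributions of value allocations along some sequence of finite economies converging to $\mu$. This definition needs no space of agents and no random ordering of a continuum.

\begin{theorem}\label{equiv}
The value reallocations for a distributional economy are exactly its lottery-proof Walrasian reallocations. If almost all utility functions are concave, they are exactly the Walrasian reallocations, and the approximating economies can be chosen with concave utility functions.
\end{theorem}

In the concave case, the core-equivalence theorem of \citet{gp26} then shows that a reallocation is a value reallocation if and only if it induces a core reallocation of the underlying economy of preferences. The approximating sequence in Theorem \ref{equiv} depends on the reallocation. We do not claim that one sequence approaches every equilibrium.

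Being lottery-proof is a property of the utility representation. If one may choose the representation, as \citet{aum75} does, it imposes no restriction. The money-metric representation, which goes back to \citet{mck57}, shows this.

\begin{proposition}\label{ordinal}
Let $\tau$ be a Walrasian reallocation with prices $p$. For $u\in\U$, let $u^p(y)=\min\{p\cdot z\mid u(z)\geq u(y)\}$. Then $u^p\in\U$ represents the same preferences as $u$, and the image of $\tau$ under $(u,e,x)\mapsto(u^p,e,x)$ is a value reallocation for its $\U\times E$-marginal.
\end{proposition}

Theorem \ref{conv} has a version for random value allocations, for which existence is never an issue. Let $\Delta(X)$ be the space of all Borel probability measures on $X$. We use the notation $\bar\xi$ and $u(\xi)$ for its elements too.

\begin{proposition}\label{random}
Let a sequence of finite economies with uniformly bounded utility functions converge to $\mu$. Choose a random value allocation in each, and let $\xi_i$ be the lottery received by trader $i$. Then the empirical distributions of $(u_i,e_i,\xi_i)$ on $\U\times E\times\Delta(X)$ form a tight sequence. Each limit point $\tau$ satisfies $\int\bar\xi\dd\tau=\int e\dd\mu$, and there is $p\gg0$ such that, for $\tau$-almost all $(u,e,\xi)$, one has $p\cdot\bar\xi=p\cdot e$ and every lottery $\zeta$ with $u(\zeta)>u(\xi)$ satisfies $p\cdot\bar\zeta>p\cdot e$.
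\end{proposition}

For the core, it suffices that preferences converge in distribution. For the value it does not.

\begin{proposition}\label{cardinal}
There is a two-trader economy with strictly monotone linear preferences and a unique Walrasian allocation, together with concave representations in $\U$ of these preferences for each replica, such that no subsequence of value allocations of the replicas converges to the Walrasian allocation in the distribution of $(e_i,x_i)$.
\end{proposition}

\section{The Rate of Convergence}\label{speed}

By Proposition \ref{cardinal}, a bound for a single finite economy has to involve the utility functions. We say that $u\in\U$ has \emph{slope ratio at most} $L$ if there is $\alpha>0$ with
\[\alpha\|z\|_1\leq u(x+z)-u(x)\leq L\alpha\|z\|_1\qquad\text{for all }x,z\in X.\]
Such a function need be neither differentiable nor quasiconcave.

\begin{theorem}\label{rate}
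Consider a finite economy with $n$ traders in which each $u_i$ has slope ratio at most $L$ and $\|e_i\|_1\leq M$. For every value allocation $(x_i)$, there is $p\gg0$ with $\|p\|_1=1$ such that both
\[\frac1n\sum_i\big|p\cdot(x_i-e_i)\big|\qquad\text{and}\qquad\frac1n\sum_i\big|\inf\{p\cdot(y-e_i)\mid u_i(y)>u_i(x_i)\}\big|\]
are at most $160\,l^2L^4M/\sqrt n$.
\end{theorem}

For core allocations, \citet{and78} bounds the same two averages by $2lM/n$. Rates for the value under smoothness and regularity assumptions are studied by \citet{che81}. We have not optimized the dependence on $l$ and $L$, but the dependence on $n$ is best possible. The following example combines the glove market of \citet{ss69} with a trader who, as in \citet{sha80}, owns nothing.

\begin{proposition}\label{lower}
For each $r\geq1$ there is an economy with $2r+1$ traders, concave utility functions, $l=L=2$, and $M=1$, that has a value allocation in which a trader with zero endowment receives $c_r\one$, where $c_r/\sqrt r\to\sqrt\pi/24$.
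\end{proposition}

In these economies, the first average in Theorem \ref{rate} is at least $c_r/(2r+1)$ for every normalized price vector.

\section{Proofs}\label{proofs}

\begin{lemma}\label{layers}
For each $t\in[0,1]$ there are intervals of integers $I_1(t)\subset\dots\subset I_m(t)=\{0,\dots,m-1\}$ with $|I_j(t)|=j$ such that $b_t=\sum_j(b_t^j-b_t^{j+1})1_{I_j(t)}$.
\end{lemma}

\begin{proof}
Put $b_t(k)=0$ for $k\geq m$. For $0<t<1$ and $0\leq k\leq m-1$,
\begin{equation}\label{ratio}
\frac{b_t(k+1)}{b_t(k)}=1-\frac{k+1-mt}{(k+1)(1-t)}.
\end{equation}
So $b_t$ is nondecreasing up to $\lfloor mt\rfloor$ and nonincreasing afterwards. For $t\in\{0,1\}$, it is a point mass. Start with a mode, and repeatedly add a neighbor of the current interval in $\{0,\dots,m-1\}$ at which $b_t$ is largest. The $j$th point chosen has mass $b_t^j$, which gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ineq}]
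For $0\leq k\leq m$, let $A_k$ be a uniformly random subset of $T$ of size $k$, independent of $S_t$, and put $F_t(k)=\Ex\, v(A_k\cup(S_t\setminus T))$.

Draw $i$ uniformly from $T$. The size of $A=(S_t\cap T)\setminus i$ has law $b_t$. Given $|A|=k$, the sets $A$ and $A\cup i$ are uniformly distributed among the subsets of $T$ of sizes $k$ and $k+1$, and they are independent of $S_t\setminus T$. So \eqref{owen} gives
\begin{equation}\label{slices}
\frac1m\sum_{i\in T}\phi_i(v)=\int_0^1\sum_{k=0}^{m-1}b_t(k)\big(F_t(k+1)-F_t(k)\big)\dd t.
\end{equation}
A uniform subset of size $k+j$ can be split at random into a uniform subset of size $k$ and a uniform subset of size $j$. By superadditivity,
\[F_t(k+j)-F_t(k)\geq\bar v_j\qquad\text{whenever }k+j\leq m.\]
Hence the increments $F_t(k+1)-F_t(k)$ add up to at least $\bar v_j$ over any interval of $j$ integers. By Lemma \ref{layers}, the integrand in \eqref{slices} is at least $\sum_j(b_t^j-b_t^{j+1})\bar v_j$. The integral of this sum is $\Ex[\bar v_{J_m}/J_m]$.
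\end{proof}

\begin{proof}[Proof of Proposition \ref{size}]
Fix $t\in(0,1)$, and let $s=mt(1-t)$ and $k_0=\lfloor mt\rfloor$. For $k=k_0+r$ with $r\geq0$, the ratio in \eqref{ratio} is at least $1-(r+1)/s$. By induction,
\begin{equation}\label{flat}
b_t(k_0+r)\geq b_t^1\Big(1-\frac{r(r+1)}{2s}\Big)\qquad\text{for all }r\geq0,
\end{equation}
the inequality being trivial once the right side is not positive. Let $q=\lfloor\sqrt s\rfloor$ and sum over $r=0,\dots,q$. Since $q(q+2)\leq3s$, we get
\[1\geq b_t^1(q+1)\Big(1-\frac{q(q+2)}{6s}\Big)\geq b_t^1\frac{\sqrt s}2.\]
The first claim is trivial for $k\geq m$. For $k<m$, we have $b_t^{k+1}\geq b_t(k_0+k)$, so \eqref{flat} yields
\[\sum_{j\leq k}j(b_t^j-b_t^{j+1})=\sum_{j\leq k}(b_t^j-b_t^{k+1})\leq k\,b_t^1\frac{k^2}s\leq2k^3s^{-3/2}.\]
The left side is also at most one. As $s$ is symmetric around $t=1/2$ and $s\geq mt/2$ for $t\leq1/2$,
\[\Pb(J_m\leq k)\leq\frac4m\int_0^\infty\min\{1,2k^3y^{-3/2}\}\dd y=12\cdot2^{2/3}\,\frac{k^2}m\leq20\,\frac{k^2}m.\]

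For the second claim, note that $\sum_jj^2(b_t^j-b_t^{j+1})=\sum_j(2j-1)b_t^j$. This sum does not decrease if the masses are listed in another order. List the points $k$ by their distance from the mean $\bar k=(m-1)t$. Then $k$ has rank at most $2|k-\bar k|+1$. So the sum is at most $1+4\sum_kb_t(k)|k-\bar k|$, which is at most $1+2\sqrt m$ because the variance of $b_t$ is at most $m/4$. Now integrate over $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
The increments $d_j=g_j-g_{j-1}$ are nondecreasing. Define $G_t$ on $\{0,\dots,m\}$ by $G_t(0)=0$ and $G_t(k+1)-G_t(k)=d_j$ if $k$ is the $j$th point chosen in Lemma \ref{layers}. Then $G_0(k)=g_k$ and $|G_t|\leq c$, where $c=\sum_j|d_j|$. Any $j$ of the increments add up to at least $g_j$, so $G_t(k+j)\geq G_t(k)+g_j$.

Add a set $O$ of $r$ outsiders. For $A\subseteq T$ and $B\subseteq O$, let
\[v(A\cup B)=G_{|B|/r}(|A|)+2c|B|^2.\]
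If one of two disjoint coalitions contains no outsider, superadditivity follows from the inequality just noted. If both contain outsiders, merging them raises the quadratic term by at least $4c$ and lowers the other term by at most $3c$. So $v$ is superadditive, and $v(R)=g_{|R|}$ for $R\subseteq T$.

Except at the finitely many $t$ where two of the polynomials $t\mapsto b_t(k)$ agree, $G_t$ is locally constant in $t$. As $r\to\infty$, the fraction $|S_t\cap O|/r$ converges to $t$ in probability. By bounded convergence, the right side of \eqref{slices} converges to
\[\int_0^1\sum_jb_t^jd_j\dd t=\int_0^1\sum_j(b_t^j-b_t^{j+1})g_j\dd t=\Ex[g_{J_m}/J_m].\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{ntu}]
The game $v_\lambda$ is superadditive. For a uniformly random $R\subseteq T$ of size $j$,
\[\Ex\, v_\lambda(R)\geq\Ex\sum_{i\in R}\lambda_iy_i^R=\frac jm\sum_{i\in T}\lambda_i\Ex\big[y_i^R\mid i\in R\big].\]
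Insert this in Theorem \ref{ineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fcore}]
Suppose that $(\theta_1,a_1),\dots,(\theta_k,a_k)$ blocks $\sigma$ and $\theta_1\in\Theta_+$. By lower semicontinuity, there are $\epsilon>0$, $c>0$, and open neighborhoods $O_h$ of $(\theta_h,a_h)$ with the following properties. Payoffs in $O_h$ are below $a_h+\epsilon$. Any team of $k$ distinct players, the $h$th of whom has type and payoff in $O_h$, can give its $h$th member at least $a_h+2\epsilon$ for all $h$. A player in $O_h$ can obtain at least $a_h-c$ alone. Types in $O_1$ belong to $\Theta_+$.

Since $\sigma(O_h)>0$, the number of players in $O_h$ tends to infinity. We can therefore choose disjoint sets $T_1,\dots,T_k$ of players, with $T_h$ in $O_h$, whose common size tends to infinity along the sequence. Let $T$ be their union and $m=|T|$.

For nonempty $R\subseteq T$, let $s(R)=\min_h|R\cap T_h|$. Select $s(R)$ members of each $R\cap T_h$ uniformly at random, arrange them in $s(R)$ teams, and leave the others alone. A player $i\in R\cap T_h$ is selected with probability $\pi_i(R)=s(R)/|R\cap T_h|$. By superadditivity and convexity, there is $y^R\in V(R)$ with
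\[y_i^R\geq\pi_i(R)(a_h+2\epsilon)+(1-\pi_i(R))(a_h-c)\qquad\text{for }i\in R\cap T_h.\]

Let $R$ be uniform among the subsets of $T$ of size $j$. Each $|R\cap T_h|$ is hypergeometric, with mean $j/k$ and variance at most $j/k$. Hence
\[\Ex\big[j/k-s(R)\big]\leq\Big(\sum_h\Ex\big(|R\cap T_h|-j/k\big)^2\Big)^{1/2}\leq\sqrt j.\]
By symmetry, $\Ex[\pi_i(R)\mid i\in R]$ is the same for all $i\in T$. As $\sum_{i\in R}\pi_i(R)=ks(R)$, it equals $\Ex[ks(R)]/j\geq1-k/\sqrt j$. Consequently,
\[\Ex\,\pi_i(R_i)\geq1-k\,\Ex\big[J_m^{-1/2}\big],\]
and the right side tends to one by Proposition \ref{size}. Far enough along the sequence, $\Ex[y_i^{R_i}]>a_h+\epsilon$ for all $h$ and all $i\in T_h$. So $\Ex[y_i^{R_i}]$ exceeds the value payoff of $i$ for every $i\in T$. The weights are nonnegative and are positive on $T_1$, which contradicts Proposition \ref{ntu}.
\end{proof}

We now turn to exchange economies.

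\begin{lemma}\label{weights}
Let $a$ be a value with weights $\lambda$ of the game of a finite economy. If $e_i\neq0$, then $\lambda_i>0$ and $a_i\geq u_i(e_i)$.
\end{lemma}

\begin{proof}
Every marginal contribution of $i$ is at least $\lambda_iu_i(e_i)$, so it suffices to prove $\lambda_i>0$. Suppose $\lambda_i=0$, and take $j$ with $\lambda_j>0$. All marginal contributions of $i$ are nonnegative, and the contribution to $\{j\}$ is $\lambda_j(u_j(e_j+e_i)-u_j(e_j))>0$. So $\phi_i(v_\lambda)>0=\lambda_ia_i$, a contradiction.
\end{proof}

The separation argument in the next proof is the classical one of \citet{ds63} and \citet{aum64}, applied to lotteries.

\begin{lemma}\label{prices}
Take a sequence of finite economies whose sizes tend to infinity and a value of the game of each. Suppose that the empirical distributions of $(u_i,e_i,a_i)$ converge to a probability measure $\sigma$ on $\U\times E\times\R$. Then there is $p>0$ such that, for all $(u,e,a)\in\supp\sigma$ and all lotteries $\xi$,
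\[u(\xi)>a\text{ implies }p\cdot\bar\xi\geq p\cdot e.\]
The last inequality is strict if $p\cdot e>0$.
\end{lemma}

\begin{proof}
Exchange defines a technology on $\Theta=\U\times E$. It is lower semicontinuous, because an allocation can be described by the share of each commodity that each trader receives, and the same shares give nearby utilities to nearby types. By Lemma \ref{weights}, Theorem \ref{fcore} applies with $\Theta_+=\{(u,e)\mid e\neq0\}$. Let
\[Z=\big\{\bar\xi-e\mid(u,e,a)\in\supp\sigma,\ \xi\text{ is a lottery},\ u(\xi)>a\big\}.\]

Suppose that $\con Z$ contains a strictly negative vector. Making the coefficients rational and repeating points, we find $(u_h,e_h,a_h)\in\supp\sigma$ and lotteries $\xi_h$, for $h=1,\dots,k$, with $u_h(\xi_h)>a_h$ and $\sum_h\bar\xi_h\ll\sum_he_h$. In particular, some $e_h$ is not zero. Take $r$ copies of each of these traders and draw their lotteries independently. If the total endowment covers the outcomes, give each trader the outcome drawn and give the surplus to anyone. Otherwise, let everybody keep the endowment. The probability of the second case tends to zero as $r\to\infty$, and each lottery has finitely many outcomes. For large $r$, every copy of $h$ thus has expected utility above $a_h$. This list of $rk$ points blocks $\sigma$, contrary to Theorem \ref{fcore}.

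Separating $\con Z$ from the open negative orthant gives $p>0$ with $p\cdot z\geq0$ for all $z\in Z$. (If $Z$ is empty, any $p>0$ will do.) Finally, let $p\cdot e>0$ and $u(\xi)>a$. Multiplying all outcomes of $\xi$ by a factor $\beta<1$ close to one keeps expected utility above $a$. So $\beta\, p\cdot\bar\xi\geq p\cdot e>0$, and $p\cdot\bar\xi>p\cdot e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
The $\U\times E$-marginals converge on a Polish space, and the $X$-marginals have bounded means. So the sequence is tight. Let $\tau$ be the limit of a subsequence. Its $\U\times E$-marginal is $\mu$, and since consumption is nonnegative,
\begin{equation}\label{fatou}
\int x\dd\tau\leq\int e\dd\mu.
\end{equation}
Along the subsequence, the distributions of $(u_i,e_i,u_i(x_i))$ converge to the image $\sigma$ of $\tau$ under the continuous map $(u,e,x)\mapsto(u,e,u(x))$. This map takes $\supp\tau$ into $\supp\sigma$. Let $p$ be given by Lemma \ref{prices}.

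For $(u,e,x)\in\supp\tau$ and $\epsilon>0$, the bundle $x+\epsilon\one$ is better than $x$. Hence $p\cdot x\geq p\cdot e$, and \eqref{fatou} implies that $p\cdot x=p\cdot e$ almost everywhere. As $\int e\dd\mu\gg0$, some point of $\supp\tau$ satisfies $p\cdot x=p\cdot e>0$. At this point, the strict inequality of Lemma \ref{prices} gives $p\cdot(x+y)>p\cdot x$ for every $y>0$. So $p\gg0$. Both sides of \eqref{fatou} have the same cost, so they are equal, and $\tau$ is a reallocation.

It remains to check that better lotteries cost more than $p\cdot e$. If $p\cdot e>0$, this is Lemma \ref{prices}. If $p\cdot x=p\cdot e=0$, then $x=0$. A better lottery is then not concentrated at zero, so it has positive expected cost.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
One inclusion is Theorem \ref{conv}. For the other, let $\tau$ be a lottery-proof Walrasian reallocation with prices $p$. Strict monotonicity gives $p\gg0$, and feasibility gives $p\cdot x=p\cdot e$ almost everywhere. Call $(u,e,x)$ \emph{good} if $p\cdot x=p\cdot e$ and no lottery of expected cost at most $p\cdot e$ is better than $x$.

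At a good point with $e\neq0$, there is $\kappa>0$ such that
\begin{equation}\label{support}
u(y)\leq u(x)+\kappa\,p\cdot(y-x)\qquad\text{for all }y\in X.
\end{equation}
Indeed, if $p\cdot y<p\cdot x<p\cdot y'$, the lottery on $y$ and $y'$ with expected cost $p\cdot x$ is not better than $x$. This means
\[\frac{u(y')-u(x)}{p\cdot(y'-x)}\leq\frac{u(x)-u(y)}{p\cdot(x-y)}.\]
Let $\kappa$ be the supremum of the left side over $y'$. It is positive by monotonicity, and finite because one can take $y=0$. Then \eqref{support} holds, the case $p\cdot y=p\cdot x$ being immediate.

By the strong law of large numbers for independent draws from $\tau$, there is a sequence $(u_h,e_h,x_h)$ of good points whose empirical distributions converge to $\tau$ and along which the averages of $e_h$ and of $x_h$ converge to $\int e\dd\mu$. Fix a compatible metric on $\U$ and an integer $k$. For $h\leq k$, define
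\[\hat u_h(y)=\min\big\{u_h(y)+\eta,\ u_h(x_h)+\kappa_h\,p\cdot(y-x_h)\big\},\]
where $\eta>0$, and $\kappa_h$ is taken from \eqref{support} if $e_h\neq0$. In that case $u_h\leq\hat u_h\leq u_h+\eta$. If $e_h=0$, then $x_h=0$, and $\hat u_h(y)$ lies between $\min\{u_h(y),u_h(0)+\kappa_h\,p\cdot y\}$ and $u_h(y)+\eta$. By Dini's theorem, the lower bound converges to $u_h$ uniformly on compact sets as $\kappa_h\to\infty$. We can thus choose $\eta$ and the remaining $\kappa_h>0$ so that each $\hat u_h$ is within $1/k$ of $u_h$. Each $\hat u_h$ belongs to $\U$ and is concave if $u_h$ is.

Positive affine transformations of utility functions do not change the value allocations. We may therefore compute with
\[w_h(y)=p\cdot x_h+\big(\hat u_h(y)-u_h(x_h)\big)/\kappa_h.\]
We have $w_h(y)\leq p\cdot y$ everywhere, with equality in a neighborhood of $x_h$ in $X$.

To the $k$ traders $(\hat u_h,e_h)$, add $k'=\lfloor\|\sum_{h\leq k}(x_h-e_h)\|_\infty\rfloor+1$ \emph{dealers}, each with utility function $y\mapsto p\cdot y$ and endowment $\one$. Then $k'/k\to0$ as $k\to\infty$, and
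\begin{equation}\label{stock}
k'\one+\sum_{h\leq k}(e_h-x_h)\gg0.
\end{equation}
Replicate this economy $r$ times, and let $v$ be its game with unit weights, computed with the functions $w_h$. Always $v(S)\leq\sum_{i\in S}p\cdot e_i$. Equality holds if $S$ contains a dealer and has enough resources to give $x_h$ to each of its copies of $h$, for all $h$. By \eqref{stock}, this is the case for the grand coalition. For fixed $t\in(0,1)$, it is also the case for both $S_t\cup i$ and $S_t\setminus i$ with probability tending to one as $r\to\infty$. The marginal contribution of $i$ is then $p\cdot e_i$, and it is always at least $v(\{i\})$. By \eqref{owen} and Fatou's lemma, $\liminf_r\phi_i(v)\geq p\cdot e_i$. Copies have equal values, and the values add up to $\sum_ip\cdot e_i$. It follows that $\phi_i(v)\to p\cdot e_i$ for each of the finitely many kinds of trader.

Let $\phi_h$ be the value of a copy of $h$. If $x_h\neq0$, put $x'_h=\phi_hx_h/(p\cdot x_h)$. If $x_h=0$, then $\phi_h\geq w_h(0)=0$, and we put $x'_h=\phi_h\one/(p\cdot\one)$. In both cases $x'_h\to x_h$. For large $r$, we thus have $x'_h\in X$ and $w_h(x'_h)=p\cdot x'_h=\phi_h$. Give $x'_h$ to every copy of $h$, and divide the remainder equally among the dealers. By \eqref{stock}, the remainder is nonnegative for large $r$. The dealers have equal values and all values add up to the cost of the total endowment, so each dealer's utility equals that dealer's value. We have found a value allocation.

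For each $k$, choose such an $r$ with $\|x'_h-x_h\|_1\leq1/k$ for all $h\leq k$. The fraction of dealers tends to zero, so the resulting economies converge to $\mu$ and the distributions of the value allocations converge to $\tau$. If almost all utility functions are concave, the $u_h$ can be taken concave, and every Walrasian reallocation is lottery-proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ordinal}]
We have $p\gg0$. The indirect utility $W(b)=\max\{u(z)\mid p\cdot z\leq b\}$ is continuous and strictly increasing on $\R_+$, and $W(0)\leq u(y)\leq W(p\cdot y)$. Hence $u^p=W^{-1}\circ u$ belongs to $\U$, represents the same preferences as $u$, and satisfies $u^p(y)\leq p\cdot y$. The map $u\mapsto u^p$ is Borel, because evaluations generate the Borel $\sigma$-algebra of $\U$ and the sets $\{u\mid u^p(y)\leq b\}$ are closed. For $\tau$-almost all $(u,e,x)$, we have $u(x)=W(p\cdot e)$, that is, $u^p(x)=p\cdot e$. So $u^p(\xi)>u^p(x)$ implies $p\cdot\bar\xi>p\cdot e$. The image of $\tau$ is thus lottery-proof Walrasian, and Theorem \ref{equiv} applies.
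\end{proof}

\begin{proof}[Proof of Proposition \ref{random}]
Let $b$ be the common bound. Expected utility is jointly continuous on the closed set $\{u\in\U\mid|u|\leq b\}\times\Delta(X)$. Each coordinate of $\bar\xi$ is lower semicontinuous in $\xi$, and the sets $\{\xi\mid\|\bar\xi\|_1\leq c\}$ are compact. In each finite economy, $\sum_i\bar\xi_i=\sum_ie_i$. Therefore the sequence is tight, each limit point satisfies $\int\bar\xi\dd\tau\leq\int e\dd\mu$, and Lemma \ref{prices} applies to the image of $\tau$ under $(u,e,\xi)\mapsto(u,e,u(\xi))$. Let $p$ be the resulting price vector.

Let $(u,e,\xi)\in\supp\tau$ with $\bar\xi$ finite, and let $y>0$. Translating $\xi$ by $y$ raises expected utility. Round the outcomes down to a sufficiently large and fine finite grid. By bounded convergence, this gives a lottery that is better than $\xi$ and has mean at most $\bar\xi+y$. By Lemma \ref{prices}, $p\cdot(\bar\xi+y)\geq p\cdot e$, strictly so if $p\cdot e>0$. As in the proof of Theorem \ref{conv}, we conclude in turn that $p\cdot\bar\xi=p\cdot e$ almost everywhere, that $p\gg0$, and that $\int\bar\xi\dd\tau=\int e\dd\mu$. Better lotteries cost more than $p\cdot e$ by Lemma \ref{prices} if $p\cdot e>0$. Otherwise they do so because $\xi$ is concentrated at zero.
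\end{proof}

\begin{proof}[Proof of Proposition \ref{cardinal}]
Write bundles as $(x^1,x^2)$. The first type owns $(1,0)$ and ranks bundles by $x^1+2x^2$. The second type owns $(0,1)$ and has utility function $2x^1+x^2$. At the unique Walrasian allocation, prices are equal and the types swap their endowments. In the $r$th replica, give the first type the utility function $\psi(x^1+2x^2)$, where
\[\psi(s)=\min\{s,3/2\}+\frac s{100r}.\]

Suppose that a subsequence of value allocations converges to the swap. For some $r$, at least $r/2$ traders $i$ of the first type then have $x_i^2>3/4$, and some trader $j$ of the second type has $u_j(x_j)<3$. By Lemma \ref{weights}, $\lambda_j>0$. A value allocation maximizes the weighted sum of utilities. Moving a little of the second commodity from such an $i$ to $j$ cannot raise this sum, so $\lambda_i\geq50r\lambda_j$. The marginal contribution of $j$ to $\{i\}$ is thus at least $\lambda_i(\psi(3)-\psi(1))\geq25r\lambda_j$. The probability that $i$ comes first and $j$ second is at least $1/(4r^2)$, and all marginal contributions are nonnegative. Therefore
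\[\lambda_ju_j(x_j)=\phi_j(v_\lambda)\geq\frac r2\cdot\frac{25r\lambda_j}{4r^2}>3\lambda_j,\]
a contradiction.
\end{proof}

In a random group, net trades balance only up to sampling error. To obtain the optimal rate, we balance them more carefully. We use the Steinitz lemma in the form of \citet{gs80}: vectors in $\R^l$ that add up to zero and have norm at most $B$, in any given norm, can be ordered so that all partial sums have norm at most $lB$.

\begin{lemma}\label{steinitz}
Consider a finite economy and weights $\lambda$ such that each $\lambda_iu_i$ is $L$-Lipschitz for $\|\cdot\|_1$. Let $T$ have $m$ members, let $B>0$, and let $(y_i)$ be an allocation for $T$ with $\|y_i-e_i\|_\infty\leq B$. Then
\[\sum_{i\in T}\phi_i(v_\lambda)\geq\sum_{i\in T}\lambda_iu_i(y_i)-38\,l^3LB\sqrt m.\]
\end{lemma}

\begin{proof}
Label the members of $T$ by $1,\dots,m$ so that the partial sums $D_i=\sum_{j\leq i}(y_j-e_j)$ satisfy $\|D_i\|_\infty\leq lB$. Note that $D_0=D_m=0$. For $S\subseteq N$ and $d\in\R^l_+$, let
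\[H(S,d)=\max\Big\{\sum_{j\in S}\lambda_ju_j(z_j)\;\Big|\;z_j\in X,\ \sum_{j\in S}z_j\leq d+\sum_{j\in S}e_j\Big\}-v_\lambda(S)\]
be the gain of $S$ from an additional stock $d$, with $H(\emptyset,d)=0$. Then $0\leq H(S,d)\leq L\|d\|_1$.

Let $s=2l^2B$, and let $\omega$ be uniform on the cube $[lB,lB+s]^l$ and independent of $S_t$. Each $\omega+D_i$ lies in the cube $C=[0,s+2lB]^l$ and has a density $f_i\leq s^{-l}$. On $C$ we have $H\leq4l^3LB$. For $i\in T\setminus S$, the coalition $S\cup i$ with stock $\omega+D_i$ can give $y_i$ to $i$ and leave $S$ with stock $\omega+D_{i-1}$. Hence
\begin{equation}\label{buffer}
v_\lambda(S\cup i)-v_\lambda(S)\geq\lambda_iu_i(y_i)+H(S,\omega+D_{i-1})-H(S\cup i,\omega+D_i).
\end{equation}

Fix $t\in(0,1)$ and let $\chi_i=1_{\{i\in S_t\}}-t$. Conditioning on whether $i\in S_t$ gives
\begin{align*}
\Ex\, H(S_t\setminus i,\omega+D_{i-1})&=\Ex\Big[\Big(1-\frac{\chi_i}{1-t}\Big)H(S_t,\omega+D_{i-1})\Big],\\
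\Ex\, H(S_t\cup i,\omega+D_i)&=\Ex\Big[\Big(1+\frac{\chi_i}t\Big)H(S_t,\omega+D_i)\Big].
\end{align*}
Apply \eqref{buffer} to $S=S_t\setminus i$, take expectations, and sum over $i\in T$. The $H$-terms without $\chi_i$ cancel, because $D_0=D_m$. The $\chi_i$ are independent, with mean zero and variance $t(1-t)$, so
\begin{align*}
\Big|\sum_{i\in T}\Ex\big[\chi_iH(S_t,\omega+D_i)\big]\Big|
&\leq4l^3LB\int_C\Ex\Big|\sum_{i\in T}\chi_if_i(z)\Big|\dd z\\
&\leq4l^3LB\,(s+2lB)^l\,s^{-l}\sqrt{mt(1-t)}\\
&\leq12\,l^3LB\sqrt{mt(1-t)},
\end{align*}
where we used $(1+1/l)^l\leq3$. The same bound holds with $D_{i-1}$ in place of $D_i$. Thus
\[\sum_{i\in T}\Ex\big[v_\lambda(S_t\cup i)-v_\lambda(S_t\setminus i)\big]\geq\sum_{i\in T}\lambda_iu_i(y_i)-\frac{12\,l^3LB\sqrt m}{\sqrt{t(1-t)}}.\]
Integrate over $t$, using \eqref{owen}, $\int_0^1(t(1-t))^{-1/2}\dd t=\pi$, and $12\pi<38$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
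We may assume $M>0$. Rescale each utility function so that $\alpha=1$, and then rescale the weights so that the largest is one. The allocation maximizes the weighted sum of utilities. If $\lambda_i<1/L$, then $x_i=0$, since otherwise handing $x_i$ to a trader of weight one would raise this sum. By Lemma \ref{weights}, $e_i=0$ as well. For such traders, let $\Gamma_i=\{0\}$. For all others, let
\[\Gamma_i=\big\{y-e_i\mid y\in X,\ \|y\|_1\leq L^2M,\ u_i(y)\geq u_i(x_i)\big\}\cup\{0\}.\]
These sets are compact. Let $Q=[1/L,L]^l$ and
\[\rho(z)=\max_{q\in Q}q\cdot z=L\|z^+\|_1-\|z^-\|_1/L.\]

We first show that $\rho(z)\geq-76\,l^3L^3M\sqrt n$ whenever $z=\sum_iz_i$ with $z_i\in\Gamma_i$. Let $T=\{i\mid z_i\neq0\}$, which we may assume to be nonempty, and let $y_i=e_i+z_i$ for $i\in T$. Turn $(y_i)$ into an allocation $(y'_i)$ for $T$ by reducing consumption proportionally in each commodity in excess demand and dividing each excess supply equally. An equal share of an excess supply is at most $M$, so $\|y'_i-e_i\|_\infty\leq2L^2M$. The weights on $T$ lie in $[1/L,1]$, so
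\[\sum_{i\in T}\lambda_iu_i(y'_i)\geq\sum_{i\in T}\lambda_iu_i(y_i)-\rho(z)\geq\sum_{i\in T}\phi_i(v_\lambda)-\rho(z).\]
Lemma \ref{steinitz} with $B=2L^2M$ gives the claim.

The rest of the proof follows the pattern of \citet{and78}. By the Shapley--Folkman theorem \citep{sta69}, each point of $\con\sum_i\Gamma_i$ is a sum of points $z_i\in\con\Gamma_i$, all but at most $l$ of which lie in $\Gamma_i$. The exceptional terms satisfy $z_i\geq-e_i$, so replacing them by zero raises $\rho$ by at most $lLM$. Hence $\rho\geq-K$ on $\con\sum_i\Gamma_i$, where $K=77\,l^3L^3M\sqrt n$. By the minimax theorem, there is $q\in Q$ with
\[\sum_i\min_{z\in\Gamma_i}q\cdot z\geq-K.\]

Let $\gamma_i=\inf\{q\cdot(y-e_i)\mid u_i(y)>u_i(x_i)\}$ and $\beta_i=q\cdot(x_i-e_i)$. By monotonicity, the infimum is unchanged if the strict inequality is made weak. In particular, $\gamma_i\leq\beta_i$. Any $y\in X$ with $q\cdot y<q\cdot e_i$ satisfies $\|y\|_1\leq L^2M$, and $\gamma_i=0$ if $e_i=x_i=0$. So $\min_{z\in\Gamma_i}q\cdot z=-\gamma_i^-$ for every $i$, and $\sum_i\gamma_i^-\leq K$. Since $\sum_i\beta_i=0$,
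\[\sum_i\gamma_i^+\leq\sum_i\beta_i^+=\sum_i\beta_i^-\leq\sum_i\gamma_i^-\leq K.\]
Therefore $\sum_i|\beta_i|$ and $\sum_i|\gamma_i|$ are at most $2K$. Let $p=q/\|q\|_1$. As $\|q\|_1\geq l/L$, both averages in the theorem are at most $154\,l^2L^4M/\sqrt n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Let $r$ traders own $(1,0)$ and $r$ traders own $(0,1)$, all with the utility function $x^1+x^2+\min\{x^1,x^2\}$. Trader $0$ owns nothing and has the utility function $\frac32(x^1+x^2)$. Use unit weights. A coalition with total endowment $(j,k)$ has worth $\frac32(j+k)$ if it contains trader $0$, and worth $\frac32(j+k)-\frac12|j-k|$ otherwise. The values $\phi_i$ are nonnegative and add up to $3r$. So $x_i=(\phi_i/3)\one$ defines an allocation. It gives each trader utility $\phi_i$ and is thus a value allocation.

By \eqref{owen}, $\phi_0=\frac12\int_0^1\Ex|A_t-B_t|\dd t$, where $A_t$ and $B_t$ are independent and binomial with parameters $r$ and $t$. The variables $(A_t-B_t)/\sqrt r$ have second moment at most $1/2$. The central limit theorem therefore gives $\Ex|A_t-B_t|/\sqrt r\to2\sqrt{t(1-t)/\pi}$, and bounded convergence gives
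\[\frac{\phi_0}{\sqrt r}\to\frac1{\sqrt\pi}\int_0^1\sqrt{t(1-t)}\dd t=\frac{\sqrt\pi}8.\]
Take $c_r=\phi_0/3$.
\end{proof}

\end{document}
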